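# Short proofs of Sun's theorems on Motzkin numbers and central trinomial coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_n$ be the $n$th Motzkin number. Z.-W. Sun proved that $n$ divides $2\sum_{k=1}^n(2k+1)M_k^2$ for every positive integer $n$, and that
$$\sum_{k=0}^{p-1}(2k+1)M_k^2\equiv12p\left(\frac p3\right)\pmod{p^2}$$
for every prime $p>3$. We give a short proof which uses only Pascal's rule for trinomial coefficients, one telescoping sum, and the fact that $p\mid\binom pk$ for $0<k<p$. We also prove the other two theorems of Sun's paper in full, without double sums or symbolic computation.

## 1. Introduction

For $n\in\mathbb N=\{0,1,2,\ldots\}$, the Motzkin number $M_n$ and the central trinomial coefficient $T_n$ are
$$M_n=\sum_{k=0}^{\lfloor n/2\rfloor}\binom n{2k}C_k\quad\text{and}\quad T_n=\sum_{k=0}^{\lfloor n/2\rfloor}\binom n{2k}\binom{2k}k,$$
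where $C_k=\binom{2k}k/(k+1)=\binom{2k}k-\binom{2k}{k+1}$. There are $T_n$ paths from $(0,0)$ to $(n,0)$ with steps $(1,0)$ and $(1,\pm1)$, and $M_n$ of them stay in the half-plane $y\ge0$. We put $M_{-1}=T_{-1}=0$. The integers
$$R_n=T_n-nM_{n-1}\qquad(n\in\mathbb N)$$
are the Riordan numbers $1,0,1,1,3,6,15,\ldots$ (cf. [B]).

In [S14], Sun conjectured the values of $\sum_{k=0}^{p-1}M_k^2$ and $\sum_{k=0}^{p-1}kM_k^2$ modulo $p^2$ for primes $p>3$. This led him to the main theorem of [S22], which reads as follows. Here $(\frac p3)$ is the Legendre symbol.

**Theorem 1.1** (Sun). (i) *If $n\in\mathbb Z^+=\{1,2,3,\ldots\}$, then*
$$s(n):=\frac2n\sum_{k=1}^n(2k+1)M_k^2\in\mathbb Z.\tag{1.1}$$

(ii) *If $p>3$ is a prime, then*
$$\sum_{k=0}^{p-1}(2k+1)M_k^2\equiv12p\left(\frac p3\right)\pmod{p^2}.\tag{1.2}$$

Sun's proof expands $M_k^2$ through Schröder polynomials and reduces the resulting double sum by an algorithm of Chen, Hou and Mu. Part (i) then needs a $q$-analogue and the $q$-Lucas theorem. Part (ii) needs Wolstenholme's congruence and an evaluation of $\sum_{k=1}^{p-1}\binom{2k}k/(k3^k)$ modulo $p$. J.-C. Liu [L] later settled the two conjectures mentioned above, taking (1.2) as an input.

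The work closest to ours is a formula of M. van Hoeij [H], recorded in 2022 without proof:
$$s(n)=2R_{n+1}\left(\Big(6+\frac6n\Big)R_n+\Big(2+\frac1n\Big)R_{n+1}\right).$$
We prove an equivalent identity in a few lines (Lemma 2.2) and deduce both parts of Theorem 1.1 from it. None of the tools in Sun's proof is needed.

*Remark* 1.1. The proof exhibits $s(n)$ as a product of two integers:
$$s(n)=(3M_{n-1}-M_n)\big(6(n+1)M_n-(4n+5)R_{n+1}\big).$$
For instance, $s(4)=3\cdot144=432$ and $s(5)=6\cdot381=2286$.

**Theorem 1.2** (Sun). *If $n\ge2$ is an integer, then*
$$t(n):=\frac6{n^2(n^2-1)}\sum_{k=0}^{n-1}k(k+1)(8k+9)T_kT_{k+1}\in\mathbb Z.\tag{1.3}$$

*Remark* 1.2. Q.-H. Hou and N. Li [HL] reproved this theorem by developing a telescoping method of Hou and K. Liu. They found a closed form for the sum with a Maple package, and obtained the divisibility $n-1\mid2R_n$ from Zeilberger's algorithm. We follow their strategy, and Lemma 3.1 is their closed form with a square completed. What we add is a short verification by hand and the explicit formula
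$$t(n)=18(n+1)M_{n-1}^2-(R_n+3R_{n-1})^2-R_n(3M_{n-2}-M_{n-1}).$$

Following [S14], let
$$T_n(b,c)=\sum_{k=0}^{\lfloor n/2\rfloor}\binom n{2k}\binom{2k}kb^{n-2k}c^k,\qquad M_n(b,c)=\sum_{k=0}^{\lfloor n/2\rfloor}\binom n{2k}C_kb^{n-2k}c^k.$$

**Theorem 1.3** (Sun). *Suppose that $b,c\in\mathbb Z$, and that $b$ and $d=b^2-4c$ are nonzero. For every $n\in\mathbb Z^+$,*
$$b\frac{n(n+1)}2\ \Big|\ \sum_{k=1}^nkT_k(b,c)T_{k-1}(b,c)d^{n-k},\tag{1.4}$$
$$b\frac{n^2(n+1)^2}4\ \Big|\ 3\sum_{k=1}^nk^3T_k(b,c)T_{k-1}(b,c)d^{n-k},\tag{1.5}$$
$$\frac{\gcd(2,n)}{n(n+1)(n+2)}\sum_{k=0}^{n-1}(k+1)(k+2)(2k+3)M_k(b,c)^2d^{n-1-k}\in\mathbb Z,\tag{1.6}$$
$$\sum_{k=0}^{n-1}\frac{(k+1)(k+2)(2k+3)}{n(n+1)(n+2)}M_k(b,c)^2(-d)^{n-1-k}=\frac{M_n(b,c)M_{n-1}(b,c)}b\in\mathbb Z.\tag{1.7}$$

*Remark* 1.3. In [S22], (1.4)–(1.6) rest on binomial expansions of $T_k(b,c)^2$ and $M_k(b,c)^2$. We evaluate the three sums in closed form instead. Our proof of (1.7) is Sun's induction, of Christoffel–Darboux type, applied directly to $M_n(b,c)$.

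Section 2 contains the entire proof of Theorem 1.1. Theorems 1.2 and 1.3 are treated in Sections 3 and 4. References are given only for credit, and no proof depends on them.

## 2. Proof of Theorem 1.1

We begin with two classical relations (cf. [B]). The argument by Pascal's rule is standard; compare [K, Proposition 1].

**Lemma 2.1.** *For $n\in\mathbb N$,*
$$M_n=R_n+R_{n+1}\quad\text{and}\quad2R_{n+1}=n(3M_{n-1}-M_n).\tag{2.1}$$

*Proof.* Let $a_j=a_{-j}$ be the coefficient of $x^j$ in $(1+x+x^{-1})^n=\sum_m\binom nm(x+x^{-1})^m$. Then $a_0=T_n$,
$$a_1=\sum_k\binom n{2k+1}\binom{2k+1}k=nM_{n-1},\qquad a_2=\sum_k\binom n{2k}\binom{2k}{k+1}=T_n-M_n.\tag{2.2}$$
Thus $R_n=a_0-a_1$ and $M_n=a_0-a_2$. Multiplying by one more factor $1+x+x^{-1}$ gives
$$T_{n+1}=a_0+2a_1,\qquad(n+1)M_n=a_0+a_1+a_2.\tag{2.3}$$
By subtraction $R_{n+1}=a_1-a_2$, so $R_n+R_{n+1}=M_n$. Also,
$$nM_n=a_1+2a_2=3a_1-2R_{n+1},$$
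which is the second relation. ∎

**Lemma 2.2.** *For $n\in\mathbb N$, put $F_n=R_n\big(6nM_{n-1}-(4n+1)R_n\big)$. Then*
$$\sum_{k=0}^{n-1}(2k+1)M_k^2=1+F_n.\tag{2.4}$$

*Proof.* Write $u=R_k$ and $v=R_{k+1}$. By (2.1), $M_k=u+v$ and $3kM_{k-1}=ku+(k+2)v$. Hence
$$F_{k+1}=(6k+6)uv+(2k+1)v^2,\qquad F_k=(2k+4)uv-(2k+1)u^2.$$
So $F_{k+1}-F_k=(2k+1)(u+v)^2=(2k+1)M_k^2$. Since $F_0=-1$, summing gives (2.4). ∎

*Proof of Theorem 1.1.* (i) By (2.4), $\sum_{k=1}^n(2k+1)M_k^2=F_{n+1}$, which is a multiple of $R_{n+1}$. By (2.1), $n$ divides $2R_{n+1}$, with quotient $3M_{n-1}-M_n$. This proves (1.1) and the formula in Remark 1.1.

(ii) Let $\omega=e^{2\pi i/3}$ and $\varepsilon=\omega^{p-1}+\omega^{1-p}$. Then $\varepsilon=2$ if $p\equiv1\pmod3$ and $\varepsilon=-1$ if $p\equiv2\pmod 3$, so $2\varepsilon-1=3(\frac p3)$. Compare the coefficients of $x^p$ and of $x^{p-1}$ in
$$(1+x+x^2)^p=(1-\omega x)^p(1-\omega^{-1}x)^p.$$
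On the left they are $T_p$ and $pM_{p-1}$, by (2.2). On the right only the first and last terms survive modulo $p^2$, because $p\mid\binom pk$ for $0<k<p$. Therefore
$$T_p=-\sum_{k=0}^p\binom pk^2\omega^{2k-p}\equiv-\omega^{-p}-\omega^p=1\pmod{p^2},$$
$$pM_{p-1}=\sum_{k=0}^{p-1}\binom pk\binom p{p-1-k}\omega^{2k-p+1}\equiv p\varepsilon\pmod{p^2}.$$
These congruences hold in $\mathbb Z[\omega]$, and hence in $\mathbb Z$, as $p^2\mathbb Z[\omega]\cap\mathbb Z=p^2\mathbb Z$. Thus $R_p\equiv1-p\varepsilon\pmod{p^2}$, and (2.4) yields
$$\sum_{k=0}^{p-1}(2k+1)M_k^2\equiv1+6p\varepsilon-(4p+1)(1-2p\varepsilon)\equiv4p(2\varepsilon-1)=12p\left(\frac p3\right)\pmod{p^2}.$$
This is (1.2). ∎

*Remark* 2.1. The above expression for $T_p$ in terms of $\omega$ is a case of [PS, Lemma 2.1]. The congruence $T_p\equiv1\pmod{p^2}$ is also known; see [PS].

## 3. Proof of Theorem 1.2

By (2.3) and (2.1), for $n\in\mathbb Z^+$ we have
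$$T_n=3T_{n-1}-2R_{n-1}\quad\text{and}\quad T_n=(n+1)R_n+nR_{n-1}.\tag{3.1}$$

**Lemma 3.1.** *For $n\in\mathbb Z^+$, put $L_n=T_n+(2n-3)R_{n-1}$. Then*
$$6\sum_{k=0}^{n-1}k(k+1)(8k+9)T_kT_{k+1}=n^2\big(54(n-1)T_nT_{n-1}-L_n^2\big).\tag{3.2}$$

*Proof.* Call the right-hand side $G_n$, and note that $G_1=0$. Fix $k\ge1$ and write $T=T_k$ and $R=R_k$. From (3.1),
$$T_{k+1}=3T-2R,\qquad3kT_{k-1}=(k+2)T-2(k+1)R,\qquad L_{k+1}=3T+(2k-3)R,$$
and
$$(k+1)L_{k+1}+kL_k=(4k+3)T+(2k-3)\big((k+1)R+kR_{k-1}\big)=6kT.$$
It follows that $(k+1)L_{k+1}-kL_k=6T+2(k+1)(2k-3)R$. Factoring the difference of squares, we get
$$\begin{aligned}\frac{G_{k+1}-G_k}{6kT}&=9(k+1)^2(3T-2R)-3(k-1)\big((k+2)T-2(k+1)R\big)\\&\qquad-6T-2(k+1)(2k-3)R\\&=(k+1)(8k+9)(3T-2R).\end{aligned}$$
Thus $G_{k+1}-G_k=6k(k+1)(8k+9)T_kT_{k+1}$, and (3.2) follows. ∎

*Proof of Theorem 1.2.* Write $u=R_{n-1}$ and $v=R_n$, so that $M_{n-1}=u+v$. By (3.1),
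$$T_n=(n+1)M_{n-1}-u,\qquad3T_{n-1}=(n+1)M_{n-1}+u,\qquad L_n=(n+1)v+3(n-1)u.$$
Substituting in (3.2) gives
$$\begin{aligned}t(n)&=\frac{18(n-1)\big((n+1)^2M_{n-1}^2-u^2\big)-\big((n+1)v+3(n-1)u\big)^2}{n^2-1}\\&=18(n+1)M_{n-1}^2-(v+3u)^2-v\cdot\frac{2v}{n-1}.\end{aligned}$$
By (2.1), $2v/(n-1)$ is the integer $3M_{n-2}-M_{n-1}$. ∎

## 4. Proof of Theorem 1.3

In the lemmas of this section $b$ and $c$ are indeterminates and $d=b^2-4c$. Throughout the section we abbreviate $T_n(b,c)$ and $M_n(b,c)$ to $T_n$ and $M_n$. We keep $T_{-1}=M_{-1}=0$ and set $U_n=nM_{n-1}$. The recurrences (4.2) and (4.3) below are well known (cf. [S14]).

**Lemma 4.1.** *For $n\in\mathbb N$,*
$$T_{n+1}=bT_n+2cU_n,\qquad(n+2)M_n=2T_n+bU_n,\tag{4.1}$$
$$(n+1)T_{n+1}=(2n+1)bT_n-ndT_{n-1},\tag{4.2}$$
$$(n+3)M_{n+1}=(2n+3)bM_n-ndM_{n-1}.\tag{4.3}$$

*Proof.* The case $n=0$ is immediate, so let $n\ge1$. In (4.1) the terms free of $c$ agree. For $k\ge1$ the coefficients of $c^k$ agree because
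$$\binom n{2k-1}\binom{2k}k=2n\binom{n-1}{2k-2}C_{k-1},\qquad(n+2)\binom n{2k}-n\binom{n-1}{2k}=2(k+1)\binom n{2k}.$$
From (4.1) we obtain $bT_n-dT_{n-1}=2c(n+1)M_{n-1}$. Comparing this with $T_{n+1}-bT_n=2cnM_{n-1}$ gives (4.2). From (4.1) we also obtain $2T_{n+1}=b(n+2)M_n-dU_n$. Inserting this in $(n+3)M_{n+1}=2T_{n+1}+b(n+1)M_n$ gives (4.3). ∎

**Lemma 4.2.** *For $n\in\mathbb Z^+$, put*
$$A_n=\sum_{k=1}^nkT_kT_{k-1}d^{n-k},\qquad B_n=\sum_{k=1}^nk^3T_kT_{k-1}d^{n-k},$$
$$K_n=T_{n-1}^2-cU_{n-1}^2,\qquad e_n=M_{n-1}(2T_n-bM_{n-1}).$$
*Then*
$$2A_n=nT_nT_{n-1}+bn^2K_n=n(n+1)(bK_n+cU_{n-1}M_{n-1}),\tag{4.4}$$
$$12B_n=n^2(n+1)^2e_n+4n(n+1)A_n.\tag{4.5}$$

*Proof.* Write $x=T_n$, $y=T_{n-1}$, $u=(n+1)M_{n-1}$ and $v=U_{n-1}$. Then $K_n=y^2-cv^2$, and (4.1) says that $x=by+2cv$ and $u=2y+bv$. Expanding, we find
$$x^2-cu^2=dK_n,\qquad xy=bK_n+cuv,\qquad2x-bu=-dv,\qquad ux-dvy=4xy-2bK_n.\tag{4.6}$$

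The first relation in (4.6) gives
$$(n+1)^2K_{n+1}=(n+1)^2x^2-cn^2u^2=(2n+1)x^2+dn^2K_n.$$
So, by (4.2), the middle expression $\alpha_n$ of (4.4) satisfies
$$\alpha_{n+1}-d\alpha_n=T_n\big((n+1)T_{n+1}+(2n+1)bT_n-ndT_{n-1}\big)=2(n+1)T_{n+1}T_n.$$
As $\alpha_1=2b=2A_1$, we have $\alpha_n=2A_n$ for all $n\ge1$. The second relation in (4.6) gives the other equality in (4.4).

Now let $\beta_n$ be the right-hand side of (4.5), and set $\beta_0=A_0=e_0=0$. The third relation in (4.6) and the equality $u=2y+bv$ give
$$(n+1)^2e_n=u(2nx-dv),\qquad(n-1)^2e_{n-1}=v(2ny-u).$$
By the fourth relation, $(n+1)^2e_n-d(n-1)^2e_{n-1}=4n(2xy-bK_n)$. Since $A_n-dA_{n-1}=nxy$ and $2A_n=nxy+bn^2K_n$, it follows that
$$\beta_n-d\beta_{n-1}=4n^3(2xy-bK_n)+8nA_n+4n^2(n-1)xy=12n^3xy.$$
Hence $\beta_n=12B_n$ by induction. ∎

**Lemma 4.3.** *For $n\in\mathbb Z^+$, put*
$$E_n=\frac{M_n-bM_{n-1}}c=\sum_{k=1}^{\lfloor n/2\rfloor}\binom{n-1}{2k-1}C_kb^{n-2k}c^{k-1}.$$
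*Then*
$$\sum_{k=0}^{n-1}(k+1)(k+2)(2k+3)M_k^2d^{n-1-k}=n(n+1)(n+2)\left(nM_{n-1}^2-\frac{T_nE_n}2\right).\tag{4.7}$$

*Proof.* For $k\in\mathbb N$ let
$$H_k=(k+2)M_k^2-2(k+1)bM_kM_{k-1}+kdM_{k-1}^2.$$
Write $P=(k+3)M_{k+1}$ and $Q=kdM_{k-1}$. By (4.3), $P+Q=(2k+3)bM_k$, and therefore
$$(k+3)H_{k+1}=(k+1)(k+3)dM_k^2-P(Q+bM_k),$$
$$kdH_k=k(k+2)dM_k^2-Q(P-bM_k).$$
Subtracting, we get $(k+3)H_{k+1}-kdH_k=-4c(2k+3)M_k^2$. Multiply by $(k+1)(k+2)d^{n-1-k}$ and sum over $0\le k<n$. This shows that $-4c$ times the left-hand side of (4.7) equals $n(n+1)(n+2)H_n$. Finally, by (4.1),
$$H_n=(M_n-bM_{n-1})\big((n+2)M_n-bU_n\big)-4cnM_{n-1}^2=2cT_nE_n-4cnM_{n-1}^2.$$
Cancelling the nonzero polynomial $-4c$ gives (4.7). ∎

*Proof of Theorem 1.3.* Specialize $b$ and $c$ to the given integers. For odd $m$, the definitions show that $b$ divides $T_m$ and $M_m$. Hence $b$ divides $M_nM_{n-1}$, $T_nM_{n-1}$ and $U_{n-1}M_{n-1}$. In particular, $b$ divides $e_n$ and $f_n:=bK_n+cU_{n-1}M_{n-1}$. By Lemma 4.2,
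$$A_n=\frac{n(n+1)}2f_n\quad\text{and}\quad3B_n=\frac{n^2(n+1)^2}4(e_n+2f_n).$$
This proves (1.4) and (1.5).

For even $n$, (1.6) is immediate from (4.7). For odd $n$, each binomial coefficient $\binom{n-1}{2k-1}$ in $E_n$ is even, since $(2k-1)\binom{n-1}{2k-1}=(n-1)\binom{n-2}{2k-2}$. So $E_n$ is even, and (4.7) again gives (1.6).

Lastly, put $g_k=k(k+1)(k+2)M_kM_{k-1}$. By (4.3),
$$b(k+1)(k+2)(2k+3)M_k^2=g_{k+1}+dg_k.$$
Multiply by $(-d)^{n-1-k}$ and sum over $0\le k<n$. The right-hand side telescopes to $g_n$. Together with $b\mid M_nM_{n-1}$, this proves (1.7). ∎

## References

[B] F. R. Bernhart, *Catalan, Motzkin, and Riordan numbers*, Discrete Math. **204** (1999), 73–112.

[H] M. van Hoeij, Formula dated November 10, 2022, in sequence A295132, The On-Line Encyclopedia of Integer Sequences, https://oeis.org/A295132.

[HL] Q.-H. Hou and N. Li, *Reduction on the congruences of partial sums of P-recursive sequences*, arXiv:2312.13613.

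[K] N. Kohen, *Density and symmetry in the generalized Motzkin numbers mod $p$*, arXiv:2411.03681.

[L] J.-C. Liu, *Supercongruences involving Motzkin numbers and central trinomial coefficients*, arXiv:2208.10275.

[PS] H. Pan and Z.-W. Sun, *Supercongruences for central trinomial coefficients*, Frontiers in Combinatorics and Number Theory **2** (2026), 55–62; arXiv:2012.05121.

[S14] Z.-W. Sun, *Congruences involving generalized central trinomial coefficients*, Sci. China Math. **57** (2014), 1375–1400.

[S22] Z.-W. Sun, *On Motzkin numbers and central trinomial coefficients*, Adv. Appl. Math. **136** (2022), Article ID 102319; arXiv:1801.08905.
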